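\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recollection}[thm]{Recollection}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Coll}{Coll}
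\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\vOp}{vOp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Dbl}{\mathsf{Dbl}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ppr}{\cP^{\mathrm{pr}}}
\newcommand{\Pgpd}{\cP^{\mathrm{gpd}}}
\newcommand{\SSeq}{\Sigma\mathrm{Seq}}

\begin{document}

\title[The unique equivalence of two composition products]{On the unique equivalence of two approaches to colored enriched $\infty$-operads}
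\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Haugseng's double $\infty$-category of colored collections is equivalent to a double $\infty$-category of free commutative algebras, the colored form of Brantner's composition product. The enriching $\infty$-category need not be presentable. The equivalence is natural in it, and the space of natural equivalences is contractible. As a consequence, the enriched $\infty$-operads of Chu--Haugseng, with arbitrary colors, are equivalent to Zetto's marked algebras, and completeness corresponds to univalence. The proof uses no model categories.
\end{abstract}

\maketitle

\section*{Introduction}

An operad with a space of colors $X$, enriched in a symmetric monoidal $\infty$-category $V$, should be an associative algebra for a composition product on \emph{collections} $\Sym X\times X\to V$. There are two constructions of this product. Haugseng \cite{Hau22} builds it from forests. His algebras are the enriched $\infty$-operads of Chu--Haugseng \cite{CH20}. The other construction identifies collections with endomorphisms of the free commutative $V$-algebra $V[X]$ and composes those. It goes back to Carboni, Trimble and Baez--Dolan (see \cite[\S1.2]{Hau22}). For $\infty$-categories it was developed by Brantner \cite{Bra17} with one color, and by Heine \cite{Hei17} and Zetto \cite{Zet26} with many.

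Two comparisons are known. Arakawa \cite[Theorem A]{Ara26} proved that the two monoidal structures are naturally equivalent when $X$ is a point and $V$ is presentable. His proof passes through model categories, and he notes that no direct proof was known. Zetto \cite{Zet26} allowed arbitrary colors and showed that, for enrichment in spaces, the second construction recovers Lurie's $\infty$-operads. To our knowledge, the comparison with both arbitrary colors and arbitrary enrichment has remained open.

The goal of this paper is to give this comparison. When the colors vary, Haugseng's products form a double $\infty$-category $\bH(V)$. The free algebras $V[X]$ form another one, $\bB(V)$. The horizontal endomorphisms of the point are the monoidal $\infty$-categories $\SSeq_{\mathrm H}(V)$ and $\SSeq_{\mathrm B}(V)$ of \cite{Ara26}.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $V$ range over the symmetric monoidal $\infty$-categories compatible with colimits indexed by small $\infty$-groupoids, or over the presentably symmetric monoidal ones. In either case, there is a natural equivalence of double $\infty$-categories
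\[
\bH(V)\simeq\bB(V),
\]
and the space of such natural equivalences is contractible. The space of natural monoidal equivalences $\SSeq_{\mathrm H}(V)\simeq\SSeq_{\mathrm B}(V)$ is also contractible.
\end{introthm}

The first hypothesis on $V$ is the one under which $\bH(V)$ is constructed. The last assertion shows that our equivalence extends Arakawa's. It is analogous to the rigidity of the $\infty$-category of $\infty$-operads \cite{AGG}.

Zetto describes enriched $\infty$-operads with varying colors as \emph{marked algebras}: presentably symmetric monoidal $V$-algebras with a suitable family of generators. We compare this description with that of Chu--Haugseng.

\begin{introthm}[Theorem \ref{thm:marked}]\label{thm:B}
Let $V$ be presentably symmetric monoidal. The $\infty$-category of $V$-enriched $\infty$-operads of Chu--Haugseng is equivalent to the $\infty$-category of marked $V$-algebras. Complete operads correspond to univalent marked algebras, and algebras over an operad correspond to maps out of its marked algebra.
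\end{introthm}

For a fixed space of colors, the comparison further extends to enrichment in an arbitrary $\infty$-operad, naturally in all lax symmetric monoidal functors (Corollary \ref{cor:lax}).

Our strategy is to let collections act on families of objects. A collection $\Phi$ with inputs in $X$ and output in $Y$ determines a functor
\[
\Fun(X,D)\to\Fun(Y,D),\qquad
A\mapsto\colim_{(x_1,\dots,x_n)\in\Sym X}A(x_1)\otimes\dots\otimes A(x_n)\otimes\Phi(x_1,\dots,x_n;-),
\]
for every $V$-algebra $D$. For the single algebra $D=V$, this construction is not fully faithful. But the operations that are natural in $D$ are exactly the collections, by a Yoneda argument. Moreover, a family is itself a collection, with the empty space of input colors. Each model therefore acts on families through its own composition, so all coherences are already supplied. We show that both actions are universal.

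The description of substitution by composition of functors is due to Joyal \cite{Joy86}; see \cite{GHK} for spaces. Haugseng uses the action in arity zero to define algebras \cite{Hau19}. The study of operations natural in a varying algebra is familiar from Tall--Wraith \cite{TW70}.

\subsection*{Organization of the paper}
Section \ref{sec:statement} defines the two models and states the main theorem. Section \ref{sec:operations} computes natural operations on families. Section \ref{sec:characterization} characterizes the composition product by four axioms, and Section \ref{sec:models} checks them for both models. The main theorem is proved in Section \ref{sec:proof}. Section \ref{sec:consequences} treats marked algebras and arbitrary enrichment.

\subsection*{Notation and convention}
\begin{itemize}
\item We follow \cite{HTT,HA}. We write $\cS$ for the $\infty$-category of small spaces. We fix enough universes, and write $\Cat$ for the $\infty$-category of $\infty$-categories in a universe large enough for the objects at hand. The core of $\mathcal C$ is $\mathcal C^{\simeq}$.
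\item The free symmetric monoidal $\infty$-category on a space $X$ is $\Sym X=\coprod_n X^n_{h\Sigma_n}$. We put $\FB=\Sym(*)$. The symmetric monoidal extension of a functor $A\colon X\to V$ is denoted by $A^{\otimes}\colon\Sym X\to V$.
\item A \textbf{double $\infty$-category} is a Segal object $\bD\colon\Del^{\op}\to\Cat$. These form an $\infty$-category $\Dbl$. Morphisms of $\bD_1$ are called \textbf{squares}, and $\bD(X,Y)$ is the fiber of $\bD_1\to\bD_0\times\bD_0$ over $(X,Y)$. We write horizontal composition in diagrammatic order, as $\odot\colon\bD(X,Y)\times\bD(Y,Z)\to\bD(X,Z)$.
\end{itemize}

\section{Stating the main result}\label{sec:statement}

Let $\Ppr$ be the $\infty$-category of presentably symmetric monoidal $\infty$-categories and colimit-preserving symmetric monoidal functors. Let $\Pgpd$ be the $\infty$-category of large symmetric monoidal $\infty$-categories compatible with colimits indexed by small $\infty$-groupoids, and symmetric monoidal functors preserving these colimits.

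Until Section \ref{sec:consequences}, the symbol $\cP$ denotes either of the two. We call the corresponding colimits \textbf{admissible}. In both cases $\cP$ has pushouts, its initial object is $\cS$, and coproducts are given by the tensor product of \cite[\S4.8.1]{HA}.

\subsection{Brantner's model}

For $V\in\cP$, put $\cA_V=\cP_{V/}$. Symmetric monoidal natural transformations under $V$ enhance $\cA_V$ to an $(\infty,2)$-category $\cK_V$. It has cotensors, given by $D^J=\Fun(J,D)$ with the pointwise tensor product.

Base change makes $V\mapsto\cK_V$ into a functor. This is explained for $\Ppr$ in \cite[Remarks 1.6 and 1.11]{Ara26}. The construction uses only pushouts and cotensors, so it also applies to $\Pgpd$.

For a small space $X$, let $\cS[X]=\cS_{/\Sym X}$ with Day convolution, and let $V[X]=V\otimes\cS[X]$. We call the canonical functor $\xi\colon X\to V[X]$ the \textbf{generic family}.

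\begin{lem}\label{lem:free}
Let $V\in\cP$ and $X\in\cS$.
\begin{enumerate}
\item For $D\in\cA_V$, restriction along $\xi$ is an equivalence $\cK_V(V[X],D)\to\Fun(X,D)$.
\item The functor
\[
\Fun(\Sym X,V)\to V[X],\qquad\Phi\mapsto\colim_{s\in\Sym X}\xi^{\otimes}(s)\otimes\Phi(s)
\]
is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z=\Sym X$. Every object of $\cS_{/Z}$ is a colimit of points of $Z$ indexed by a space. So in both cases $\cS_{/Z}$ is the free completion of $Z$ under admissible colimits. Part (1) follows from \cite[Proposition 4.8.1.10]{HA} and base change.

For (2), consider only functors that preserve admissible colimits. Those from $V\otimes\cS_{/Z}$ to $W$ correspond to $Z$-indexed families of functors $G_z\colon V\to W$. The $\infty$-category $\Fun(Z,V)$ has the same universal property with respect to the left Kan extension functors $z_!\colon V\to\Fun(Z,V)$. Indeed, the inverse to restriction sends $(G_z)$ to $\Phi\mapsto\colim_zG_z(\Phi(z))$, because of the natural equivalences
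\[
\colim_z z_!\Phi(z)\simeq\Phi,\qquad\colim_{z'}G_{z'}\bigl((z_!v)(z')\bigr)\simeq G_z(v).
\]
Now take $G_z=\xi^{\otimes}(z)\otimes-$.
\end{proof}

\begin{recollection}\label{rec:sq}
Every $(\infty,2)$-category $\cK$ functorially determines a double $\infty$-category of squares $\Sq(\cK)$; see \cite[Chapter 10, \S4]{GR17} and \cite{LR25}. Its objects and vertical morphisms are the objects and morphisms of $\cK$. We orient it so that a horizontal morphism from $M$ to $N$ is a morphism $\Phi\colon N\to M$. The squares $\Phi\to\Psi$ with vertical sides $a\colon M\to M'$ and $b\colon N\to N'$ form the space of $2$-cells $a\Phi\Rightarrow\Psi b$. Squares compose by pasting. The horizontal fragment is $\cK$ with its morphisms reversed, so that $\Phi\odot\Psi=\Phi\circ\Psi$.
\end{recollection}

\begin{defn}
We define $\bB\colon\cP\to\Dbl$ by pulling back along $V[-]\colon\cS\to\cA_V$:
\[
\bB(V)_n=\Sq(\cK_V)_n\times_{\cA_V^{n+1}}\cS^{n+1}.
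\]
Thus $\bB(V)_0=\cS$ and $\bB(V)(X,Y)=\cK_V(V[Y],V[X])$.
\end{defn}

\begin{notation}
Let $\bD\colon\cP\to\Dbl$ be a functor with $\bD_0$ constant at $\cS$. We write $\Coll^{\bD}_X(V)$ for the monoidal $\infty$-category $\bD(V)(X,X)$. For a horizontal morphism $\Phi$ of $\bD(V)$ and $D\in\cA_V$, we write $\Phi_D$ for the image of $\Phi$ in $\bD(D)$.
\end{notation}

On $\Ppr$, the functor $\Coll^{\bB}_*$ is $\SSeq_{\mathrm B}$ of \cite[Definition 1.10]{Ara26}, and $\Coll^{\bB}_X$ is the composition product used in \cite{Zet26}.

\subsection{Haugseng's model}

Let $\Del^{\op}_{\mathbb F,X}$ be the $\infty$-category of forests with edges labeled by points of $X$. It lies over $\Del^{\op}$ by taking levels, and over pointed finite sets by taking vertices.

Let $\cO$ be a non-symmetric $\infty$-operad and $\cV$ an $\infty$-operad. We write $\Alg^{\mathrm{opd}}_{\cO,X}(\cV)$ for the $\infty$-category of functors
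\[
\cO^{\otimes}\times_{\Del^{\op}}\Del^{\op}_{\mathbb F,X}\to\cV^{\otimes}
\]
over pointed finite sets that send a morphism to an inert one whenever its image in $\cO^{\otimes}$ is inert. For $\cO^{\otimes}=\Del^{\op}$, these are the $\cV$-enriched $\infty$-operads with space of colors $X$ in the sense of \cite{CH20}.

We use the following results of \cite[\S4.2]{Hau22}, where $\bH$ is called $\mathrm{COLL}$. See also \cite[Theorem 2.7]{Hau19}.

\begin{thm}[Haugseng]\label{thm:haugseng}
There is a functor $\bH\colon\Pgpd\to\Dbl$ with the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item We have $\bH(V)_0=\cS$, and $\bH(V)_1\to\cS\times\cS$ is the cartesian fibration classified by $(X,Y)\mapsto\Fun(\Sym X\times Y,V)$. This is natural in $V$, where maps in $\Pgpd$ act by postcomposition.
\item Horizontal composition is the colimit over labeled trees with two levels:
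\[
(\Phi\odot\Psi)((x_i)_{i\in I};z)\simeq\colim_{p\colon I\to J,\ (y_j)\in Y^J}\ \bigotimes_{j\in J}\Phi((x_i)_{p(i)=j};y_j)\otimes\Psi((y_j)_{j\in J};z).
\]
Here $J$ varies over finite sets and bijections. The horizontal composite of two squares is the induced map of colimits.
\item The $\infty$-category $\Alg(\bH(V))$ of associative algebras is the $\infty$-category of $V$-enriched $\infty$-operads of \cite{CH20}, before completeness is imposed. This identification respects colors and underlying collections.
\item There is an equivalence $\Alg_{\cO}(\Coll^{\bH}_X(V))\simeq\Alg^{\mathrm{opd}}_{\cO,X}(V)$, natural in $\cO$ and $V$. The underlying collections are obtained by restricting to corollas.
\end{enumerate}
\end{thm}

We also write $\bH$ for the restriction to $\Ppr$. By (H4), $\Coll^{\bH}_*$ is the functor $\SSeq_{\mathrm H}$ of \cite[Theorem 1.16]{Ara26}.

\subsection{Main result}

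\begin{thm}\label{thm:main}
Let $\cP$ be $\Ppr$ or $\Pgpd$.
\begin{enumerate}
\item The space of equivalences $\bH\simeq\bB$ in $\Fun(\cP,\Dbl)$ is contractible; in particular, it is nonempty. The equivalence is the identity on colors. On horizontal morphisms it is given by Lemma \ref{lem:free}:
\[
\Fun(\Sym X\times Y,V)\simeq\Fun(Y,V[X])\simeq\cK_V(V[Y],V[X]).
\]
\item The space of equivalences $\Coll^{\bH}_*\simeq\Coll^{\bB}_*$ of functors from $\cP$ to monoidal $\infty$-categories is contractible.
\end{enumerate}
\end{thm}

\section{Natural operations on families}\label{sec:operations}

Fix $V\in\cP$ and put $\cF_V=\Fun(\cA_V,\Cat)$. For $F,G\in\cF_V$, define an $\infty$-category $\Nat(F,G)$ by
\[
\Map(J,\Nat(F,G))=\Map_{\cF_V}(J\times F,G).
\]
This makes $\cF_V$ into an $(\infty,2)$-category. Note that $\cA_V$ is only an $(\infty,1)$-category: the objects of $\Nat(F,G)$ come with no compatibility with the $2$-cells of $\cK_V$. In this section we show that a Yoneda lemma holds nonetheless.

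\begin{defn}
A functor $F\in\cF_V$ is \textbf{cotensored} if there is an equivalence $F(D^{[n]})\simeq\Fun([n],F(D))$, natural in $D\in\cA_V$ and $[n]\in\Del$, which is the identity for $n=0$.
\end{defn}

The functors $h^M=\cK_V(M,-)$ are cotensored. In particular, so is $U^X=\Fun(X,-)\simeq h^{V[X]}$. We write $U=U^*$ for the forgetful functor.

\begin{prop}\label{prop:yoneda}
If $G\in\cF_V$ is cotensored and $M\in\cA_V$, then evaluation at $\id_M$ is an equivalence $\Nat(h^M,G)\to G(M)$. In particular, evaluation at the generic family is an equivalence
\[
\Nat(U^X,U^Y)\to\Fun(Y,V[X]).
\]
\end{prop}

We need the following lemma. Its analogue for ordinary $2$-categories is folklore, and it is closely related to the full faithfulness of the squares construction \cite{GR17,LR25}. We give a direct proof.

\begin{lem}\label{lem:core}
If $F,G\in\cF_V$ are cotensored, then the map
\[
r\colon\Map(F,G)\to\Map(F^{\simeq},G^{\simeq})
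\]
given by passing to cores is an equivalence.
\end{lem}

\begin{proof}
We identify an $\infty$-category with its complete Segal space. So a map $F\to G$ is a map $\Map([n],FD)\to\Map([n],GD)$ natural in $[n]$ and $D$. Since $\Map([n],FD)\simeq F(D^{[n]})^{\simeq}$, the formula $e(\theta)=(\theta_{D^{[n]}})_{n,D}$ defines a map $e\colon\Map(F^{\simeq},G^{\simeq})\to\Map(F,G)$ with $re\simeq\id$. We construct a homotopy $er\simeq\id$.

For $\eta\colon F\to G$, the functor $\eta_{D^{[n]}}$ induces maps
\[
\eta^{L,n}\colon\Map(L\times[n],FD)\to\Map(L\times[n],GD),
\]
natural in the $\infty$-category $L$, in $[n]$ and in $D$. In degree $n$, the map $\eta$ is $\eta^{[n],0}$, and $er(\eta)$ is $\eta^{[0],n}$.

Let $\Lambda$ be the poset $a\leftarrow c\to b$. Define maps of posets
\[
[n]\times\Lambda\xrightarrow{\ \delta\ }([n]\times\Lambda)\times[n]\xrightarrow{\ \mu\ }[n]
\]
by $\delta(i,t)=(i,t,i)$ and
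\[
\mu(i,a,j)=i,\qquad\mu(i,b,j)=j,\qquad\mu(i,c,j)=\min(i,j).
\]
Both are natural in $[n]\in\Del$, since monotone maps of linear orders preserve minima. Hence the composites
\[
\delta^*\circ\eta^{[n]\times\Lambda,n}\circ\mu^*\colon\Map([n],FD)\to\Map([n]\times\Lambda,GD)
\]
define a map $H\colon\Map(F,G)\to\Map(F,\Fun(\Lambda,G))$.

At $a$, the map $\mu$ is the first projection. Naturality of $\eta^{L,n}$ for $[n]\to[0]$ in the second variable thus gives $\mathrm{ev}_aH\simeq\id$. At $b$, it is the second projection, and naturality in $L$ gives $\mathrm{ev}_bH\simeq er$.

Finally, the case $n=0$ shows that $H(\eta)$ sends each object of $FD$ to a constant diagram. So $H(\eta)$ lands in the full subfunctor of $\Fun(\Lambda,G)$ consisting of diagrams of equivalences. As $\Lambda$ is weakly contractible, $\mathrm{ev}_a$ and $\mathrm{ev}_b$ are equivalent on this subfunctor. Thus $\id\simeq er$.
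\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:yoneda}]
For every $J$, the functor $\Fun(J,G)$ is cotensored. The core of $h^M$ is corepresented by $M$. Lemma \ref{lem:core} and the usual Yoneda lemma give
\[
\Map(J,\Nat(h^M,G))\simeq\Map\bigl((h^M)^{\simeq},\Map(J,G)\bigr)\simeq\Map(J,G(M)).\qedhere
\]
\end{proof}

\begin{notation}
Let $\Fam(V)\to\cS$ be the cartesian fibration classified by $X\mapsto\Fun(X,V)$. It is also a cocartesian fibration, with transport along $f$ given by the left Kan extension $f_!$. Maps in $\cP$ preserve both its cartesian and its cocartesian morphisms.
\end{notation}

\begin{cor}\label{cor:rigid}
The following spaces are contractible:
\begin{enumerate}
\item the automorphism space of $U\colon\cP\to\Cat$;
\item the space of automorphisms of $\Fam\colon\cP\to\Cat$ over the constant functor $\cS$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:core} with $V=\cS$, the space in (1) is the automorphism space of $\cS[*]=\cS_{/\FB}$ in $\cP$. An automorphism preserves the representable objects, as these are the completely compact ones. It therefore induces an automorphism of the monoid $\pi_0\FB=\mathbb N$, and so sends the generator to itself. By Lemma \ref{lem:free}, the automorphism space is then the component of $\cS[*]^{\simeq}$ containing the generator. This is $B\Sigma_1\simeq*$.

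An automorphism as in (2) preserves cartesian morphisms. So it is an automorphism of the functor $\cS^{\op}\to\Fun(\cP,\Cat)$, $X\mapsto U^X$. This functor preserves small limits, so evaluation at the point identifies its automorphism space with that of $U$.
\end{proof}

\section{A characterization of the composition product}\label{sec:characterization}

\begin{defn}\label{def:theory}
A \textbf{composition theory} is a functor $\bD\colon\cP\to\Dbl$, with $\bD_0$ constant at $\cS$, satisfying the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item Each $\bD(V)_1\to\cS\times\cS$ is a cartesian fibration, and maps in $\cP$ preserve cartesian squares.
\item The fiber of $\bD(V)_1$ over $\emptyset$ in the first coordinate is equivalent to $\Fam(V)$ over $\cS$, naturally in $V$. We fix such an equivalence.
\item For all $V$, $X$ and $Y$, the functor
\[
\bD(V)(X,Y)\to\Fun(Y,V[X]),\qquad\Phi\mapsto\xi\odot\Phi_{V[X]}
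\]
is an equivalence.
\item Let $A\to A'$ be a cocartesian morphism of $\Fam(V)$ over $f$, and let $\Phi\to\Psi$ be a cartesian square over $(f,g)$. Then $A\odot\Phi\to A'\odot\Psi$ is a cartesian morphism of $\Fam(V)$ over $g$.
\end{enumerate}
\end{defn}

The goal of this section is the following theorem.

\begin{thm}\label{thm:unique}
The space of equivalences between any two composition theories is contractible. The equivalence is the identity on colors and commutes with the functors in \textup{(C3)}.
\end{thm}

\subsection{Universal actions}

Let $\cX$ be the $\infty$-topos of functors from $\cP\times\Del^{\op}$ to sufficiently large spaces. Passing to complete Segal spaces gives a fully faithful, limit-preserving functor $\Fun(\cP,\Cat)\to\cX$. In this way, functors $\cP\to\Dbl$ become Segal objects of $\cX$.

A map $\bE\to Z$ of simplicial objects of $\cX$ is a \textbf{left fibration} if the map $\bE_n\to\bE_0\times_{Z_0}Z_n$ induced by the initial vertex is an equivalence for all $n$. Fix a map $E\to B$ in $\cX$, and let $\bD$ be a Segal object with $\bD_0=B$. An \textbf{action} of $\bD$ on $E$ is a left fibration $\bE\to\bD$ with an identification $\bE_0\simeq E$ over $B$. It has an action map
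\[
E\times_B\bD_1\xleftarrow{\ \simeq\ }\bE_1\xrightarrow{\ d_0\ }E.
\]

The next lemma is an instance of straightening in internal higher category theory \cite{Mar21}. We include the argument.

\begin{lem}\label{lem:action}
There is a Segal object $\bU=\bU(E\to B)$ of $\cX$ with $\bU_0=B$ and the following properties.
\begin{enumerate}
\item For every Segal object $\bD$ with $\bD_0=B$, actions of $\bD$ on $E$ naturally correspond to maps $\rho\colon\bD\to\bU$ that are the identity on $B$.
\item For $(x,y)\colon T\to B\times B$, we have
\[
\Map_{/B\times B}(T,\bU_1)\simeq\Map_{\cX_{/T}}(x^*E,y^*E).
\]
Under this equivalence, $\rho_1$ is given by the action map.
\item If $\rho$ is an equivalence, then the restriction map $\Aut_B(\bE\to\bD)\to\Aut_B(E)$ is an equivalence. Here the source consists of the automorphisms of the arrow $\bE\to\bD$ that are the identity on $\bD_0$.
\end{enumerate}
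\end{lem}

\begin{proof}
Being a left fibration is a condition on the fibers of a map of presheaves, so it is local on the target. By descent, the functor sending $Z$ to the space of left fibrations over $Z$ takes colimits to limits. It is therefore represented by a simplicial object $\Omega$, with values in a larger universe.

Left fibrations of simplicial spaces over $\Delta^n$ are the same as functors from $[n]$ to spaces. Applying this over the $\infty$-category of elements of $T\in\cX$ gives
\[
\Map(T,\Omega_n)\simeq\Map([n],\cX_{/T}).
\]
In particular, $\Omega$ is a Segal object. The map $E\to B$ is classified by a map $B\to\Omega_0$, and we set
\[
\bU_n=\Omega_n\times_{\Omega_0^{n+1}}B^{n+1}.
\]
This is a Segal object satisfying (2), and hence it lies in $\cX$. A map $\bD\to\bU$ that is the identity on $B$ is a map $\bD\to\Omega$ extending $B\to\Omega_0$. This proves (1).

For (3), consider the space of all left fibrations $\bE\to\bD$ over Segal objects with $\bD_0=B$ for which $\bD\to\bU(\bE_0\to B)$ is an equivalence. It maps to $(\cX_{/B})^{\simeq}$ by taking $\bE_0$. By (1), each fiber is the space of terminal objects of a slice $\infty$-category, and so is contractible. Passing to loop spaces gives (3).
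\end{proof}

We call an action \textbf{universal} if $\rho$ is an equivalence.

\subsection{The action on families}

Now let $B$ be the constant functor at $\cS$, and let $E=\Fam$.

\begin{construction}\label{const:dec}
For a Segal object $\bD$ with $\bD_0=B$, put
\[
\bE_n=\{\emptyset\}\times_{\bD_0}\bD_{[0]\star[n]},
\]
where the fiber is taken at the new initial vertex. By the Segal condition, restriction to $[n]$ is a left fibration $\bE\to\bD$. This construction is functorial in $\bD$. If $\bD$ is a composition theory, then (C2) makes it an action on $\Fam$, with action map $(A,\Phi)\mapsto A\odot\Phi$.
\end{construction}

\begin{prop}\label{prop:universal}
The action of a composition theory on $\Fam$ is universal.
\end{prop}

\begin{proof}
By the Segal condition, it suffices to show that $\rho_1\colon\bD_1\to\bU_1$ is an equivalence. We evaluate at $(V,[m])$ and pass to the fibers over a pair of functors $X,Y\colon[m]\to\cS$.

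Let $E_X(D)\to[m]$ be the pullback of $\Fam(D)\to\cS$ along $X$, and define $E_Y$ similarly. Apply Lemma \ref{lem:action}(2) to the object $T$ corepresented by $(V,[m])$. The map in question becomes
\begin{equation}\label{eq:rho}
\Map_{/\cS\times\cS}([m],\bD(V)_1)\to\Map_{\Fun(\cA_V,\Cat_{/[m]})}(E_X,E_Y),\qquad\Phi\mapsto(A\mapsto A\odot\Phi_D).
\end{equation}
Pullback along a cartesian fibration preserves colimits \cite[\S B.3]{HA}. Hence $E_X$ is the colimit of its restrictions to the edges and vertices of the spine of $[m]$. Both sides of \eqref{eq:rho} therefore satisfy the Segal condition in $[m]$, and we may assume $m\leq1$.

Let $m=0$. The composite
\[
\bD(V)(X,Y)\to\Nat(U^X,U^Y)\to\Fun(Y,V[X])
\]
is an equivalence by (C3), and the second functor is one by Proposition \ref{prop:yoneda}. Thus
\begin{equation}\label{eq:local}
\bD(V)(X,Y)\xrightarrow{\ \simeq\ }\Nat(U^X,U^Y).
\end{equation}
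Passing to cores gives the claim.

Let $m=1$, so that $X$ and $Y$ are maps $f\colon X_0\to X_1$ and $g\colon Y_0\to Y_1$. The cocartesian fibration $E_X\to[1]$ is the mapping cylinder of $f_!$, naturally in $D$:
\begin{equation}\label{eq:cylinder}
E_X\simeq(U^{X_0}\times[1])\amalg_{U^{X_0}\times\{1\}}U^{X_1}.
\end{equation}
Write $j\colon U^{X_0}\times[1]\to E_X$ for the inclusion. Consider the following $\infty$-categories over $[1]$:
\[
\mathcal C=[1]\times_{\cS\times\cS}\bD(V)_1,\qquad
\mathcal N=[1]\times_{\Nat(U^{X_0},[1])}\Nat(U^{X_0},E_Y).
\]
The first is a cartesian fibration by (C1). The second is a cartesian fibration because $E_Y$ is a diagram of cartesian fibrations and maps preserving cartesian morphisms. Its fibers are $\Nat(U^{X_0},U^{Y_i})$, and its cartesian morphisms are the pointwise ones.

The action defines a functor $\kappa\colon\mathcal C\to\mathcal N$ over $[1]$, sending $\Phi\in\mathcal C_i$ to
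\[
A\mapsto j(A,i)\odot\Phi_D.
\]
It preserves cartesian morphisms by (C1) and (C4). On the fibers over $0$, it is the equivalence \eqref{eq:local}.

Restriction to $1\in[1]$ maps \eqref{eq:rho} to its analogue for $(X_1,Y_1)$, which is an equivalence by the case $m=0$. So it suffices to compare the fibers over each $\Psi\in\mathcal C_1$. By \eqref{eq:cylinder}, the map on these fibers is
\[
(\mathcal C_0\times_{\mathcal C}\mathcal C_{/\Psi})^{\simeq}\to(\mathcal N_0\times_{\mathcal N}\mathcal N_{/\kappa\Psi})^{\simeq}.
\]
Choose a cartesian morphism $\Psi_0\to\Psi$ over $0\to1$. As its image under $\kappa$ is cartesian, this map is the core of $(\mathcal C_0)_{/\Psi_0}\to(\mathcal N_0)_{/\kappa\Psi_0}$. The latter is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Proposition \ref{prop:universal}, every composition theory is equivalent to $\bU(\Fam\to\cS)$. The equivalence is the identity on colors, and it identifies the functor in (C3) with evaluation at the generic family. It remains to show that the automorphism space of a composition theory $\bD$ is contractible.

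Since $\cP$ has an initial object, $\Aut(B)\simeq\Aut(\cS)$. This is contractible, as an automorphism of $\cS$ preserves colimits and the terminal object. Hence $\Aut(\bD)\simeq\Aut_B(\bD)$. The functoriality of Construction \ref{const:dec} makes $\Aut_B(\bD)$ a retract of $\Aut_B(\bE\to\bD)$. By Lemma \ref{lem:action}(3), the latter is $\Aut_B(\Fam)$, which is contractible by Corollary \ref{cor:rigid}.
\end{proof}

\section{Closer look at the two models}\label{sec:models}

In this section we verify the conditions of Definition \ref{def:theory} for $\bB$ and $\bH$.

\subsection{Brantner's model}

\begin{prop}\label{prop:B}
The functor $\bB$ is a composition theory. The functor in \textup{(C3)} is restriction along $Y\to V[Y]$.
\end{prop}

We use a standard property of free algebras; compare \cite{Zet26}.

\begin{lem}\label{lem:adjoint}
For a map of spaces $f\colon X\to X'$, the morphism $V[f]$ has a right adjoint $R_f$ in $\cK_V$.
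\end{lem}

\begin{proof}
By base change, we may assume $V=\cS$. The right adjoint of the functor $\cS[f]$ is pullback along $\Sym f$, which preserves colimits. For every $k\geq0$, the map
\[
(\Sym X)^k\to\Sym X\times_{\Sym X'}(\Sym X')^k
\]
defined by disjoint union is an equivalence. Indeed, over a point $(s_1,\dots,s_k)$ of $(\Sym X')^k$, both fibers are the product of the fibers of $f$ over all entries of the $s_i$. It follows that the canonical lax symmetric monoidal structure on the right adjoint is strong.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
(C1). The squares $\Phi\to\Psi$ over $(f,g)$ form the space
\[
\Map(V[f]\,\Phi,\Psi\,V[g])\simeq\Map(\Phi,R_f\,\Psi\,V[g]).
\]
Hence the square $R_f\Psi V[g]\to\Psi$ defined by the counit is cartesian. Base change is a functor of $(\infty,2)$-categories, so it preserves adjunctions and therefore these squares.

(C2). We have $V[\emptyset]=V$. By (C1), the fiber over $\emptyset$ straightens to a functor $(Y,V)\mapsto\cK_V(V[Y],V)$ on $\cS^{\op}\times\cP$. By Lemma \ref{lem:free}, it takes colimits in $Y$ to limits. Its value at the point is
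\[
\cK_V(V[*],V)\simeq\cK_{\cS}(\cS[*],V)\simeq V,
\]
naturally in $V$. It is therefore equivalent to $(Y,V)\mapsto\Fun(Y,V)$, by restriction to generators.

(C3). Put $W=V[X]$. The generic family corresponds to a map of $W$-algebras $e\colon W[X]\to W$. The composite $V[X]\to W[X]\to W$ is a map of $V$-algebras extending $\xi$, and so is the identity. For $\Phi\colon V[Y]\to V[X]$, it follows that $e\circ\Phi_W$ and $\Phi$ have the same restriction to $Y$, naturally in $\Phi$. Now apply Lemma \ref{lem:free}(1).

(C4). Let $A\colon V[X]\to V$. A morphism $A\to A'$ over $f$ is a $2$-cell $A\Rightarrow A'V[f]$, or equivalently a $2$-cell $AR_f\Rightarrow A'$. So the cocartesian morphism has $A'=AR_f$ and is defined by the unit. Its horizontal composite with the cartesian square $R_f\Psi V[g]\to\Psi$ is
\[
AR_f\Psi V[g]\Rightarrow AR_fV[f]R_f\Psi V[g]\Rightarrow AR_f\Psi V[g].
\]
This is invertible by a triangle identity, so it is a cartesian morphism over $g$.
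\end{proof}

\subsection{Haugseng's model}

\begin{prop}\label{prop:H}
The functor $\bH$ is a composition theory. The functor in \textup{(C3)} is induced by the equivalence of Lemma \ref{lem:free}\textup{(2)}.
\end{prop}

\begin{proof}
Conditions (C1) and (C2) follow from (H1), since $\Sym\emptyset\simeq*$. For a family $A\colon X\to V$, formula (H2) reads
\begin{equation}\label{eq:action}
(A\odot\Phi)(y)\simeq\colim_{s\in\Sym X}A^{\otimes}(s)\otimes\Phi(s;y).
\end{equation}
Applying this in $V[X]$ with $A=\xi$ gives the functor of Lemma \ref{lem:free}(2), naturally in $y$. This proves (C3).

For (C4), suppose that $A'=f_!A$ and $\Phi(s;y)=\Psi(fs;gy)$. The fiber of $\Sym f$ over $(x_1',\dots,x_n')$ is the product of the fibers of $f$ over the $x_i'$. The tensor product preserves colimits indexed by spaces in each variable. Therefore $A'^{\otimes}$ is the left Kan extension of $A^{\otimes}$ along $\Sym f$. Computing the first colimit fiberwise over $\Sym X'$, we find that
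\[
\colim_{s\in\Sym X}A^{\otimes}(s)\otimes\Psi(fs;gy)\to\colim_{s'\in\Sym X'}A'^{\otimes}(s')\otimes\Psi(s';gy)
\]
is an equivalence. This is (C4).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Theorem \ref{thm:unique} and Propositions \ref{prop:B} and \ref{prop:H}. It also shows that the space in (2) is nonempty. So it remains to prove that $M=\Coll^{\bH}_*$ has a contractible automorphism space.

Let $0$ be the initial object of $M(V)=\Fun(\FB,V)$, and let $\mathbf 1$ be its monoidal unit. Define $M_0(V)\subset M(V)$ to be the full subcategory of those $\Phi$ for which
\[
0\odot\Phi\to\mathbf 1\odot\Phi\simeq\Phi
\]
is an equivalence. This defines a subfunctor of $M$. It is closed under right multiplication by $M$, and every automorphism of $M$ preserves it.

We regard $M$ as a Segal object of $\cX$ whose object of objects is $*$. The bar construction of the right module $M_0$ is then an action $\bE\to M$. Since every automorphism of $M$ preserves $M_0$, the space $\Aut(M)$ is a retract of $\Aut_*(\bE\to M)$.

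By (H2), $M_0(V)$ consists of the sequences concentrated in arity zero. Thus $M_0\simeq U$, and the action is given by \eqref{eq:action} with $X=Y=*$. By Lemma \ref{lem:action}(2), the map $\rho_1$ of this action is given at $V$ by the functor $M(V)\to\Nat(U,U)$. Its composite with evaluation at the generic family is the equivalence of Lemma \ref{lem:free}(2). Proposition \ref{prop:yoneda} now shows that the action is universal.

Lemma \ref{lem:action}(3) and Corollary \ref{cor:rigid} give $\Aut_*(\bE\to M)\simeq\Aut(U)\simeq*$. Hence its retract $\Aut(M)$ is contractible.
\end{proof}

\section{Consequences for enriched $\infty$-operads}\label{sec:consequences}

\subsection{Marked algebras}

In this subsection $\cP=\Ppr$, and we fix $V\in\cP$.

\begin{recollection}\label{rec:zetto}
We recall from \cite{Zet26} that a \textbf{marked $V$-algebra} is a functor $y\colon X\to M$, with $X\in\cS$ and $M\in\cA_V$, such that:
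\begin{itemize}
\item the induced map $V[X]\to M$ has a right adjoint in $\cK_V$;
\item the image of $y$ generates $M$ under colimits, tensor products and tensoring with $V$.
\end{itemize}
A morphism consists of a map of spaces and a compatible morphism in $\cA_V$. The resulting $\infty$-category is denoted by $\vOp(V)$. A marked algebra is \textbf{univalent} if $X\to M^{\simeq}$ is a monomorphism.

We use two results of that paper, both stated in its \S1.2.
\begin{enumerate}[label=(Z\arabic*)]
\item Every monad on $V[X]$ in $\cK_V$ is the monad of the adjunction associated with a marked algebra $X\to M$.
\item The first condition above is equivalent to $\otimes$-atomicity, which is a condition on finite tuples of objects in the image of $y$. So whether $y$ is a marked algebra depends only on its essential image.
\end{enumerate}
\end{recollection}

Let $P\in\Alg(\bH(V))$ have space of colors $X$, and let $D\in\cA_V$. Following \cite{Hau19}, we define $\Alg_P(D)$ as the $\infty$-category of right $P_D$-modules in $\bH(D)(\emptyset,X)=\Fun(X,D)$.

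\begin{thm}\label{thm:marked}
There is an equivalence
\[
\Alg(\bH(V))\simeq\vOp(V),\qquad P\mapsto(X\to M_P),
\]
over $\cS$, with the following properties.
\begin{enumerate}
\item There is an equivalence $\Alg_P(D)\simeq\cK_V(M_P,D)$ over $\Fun(X,D)$, natural in $P$ and $D$.
\item The operad $P$ is complete in the sense of \cite{CH20} if and only if $X\to M_P$ is univalent.
\end{enumerate}
\end{thm}

For a fixed space of colors, the equivalence follows from Theorem \ref{thm:main} and Zetto's work. The additional task is to let the colors vary. We do this by embedding both sides in one $\infty$-category.

Let $\mathcal T$ be the $\infty$-category of pairs $(X,u\colon G\to U^X)$, where $X\in\cS$ and $u$ is a morphism of $\cF_V$. A morphism from $(Y,G'\to U^Y)$ to $(X,G\to U^X)$ consists of a map $f\colon Y\to X$ and a map $G\to G'$ covering $f^*\colon U^X\to U^Y$. By Proposition \ref{prop:yoneda}, the assignment
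\[
(X\to M)\mapsto(X,h^M\to U^X)
\]
is a fully faithful functor $\vOp(V)\to\mathcal T$.

\begin{lem}\label{lem:theta}
The projection $\Alg(\bH(V))\to\cS$ is a cartesian fibration. A morphism is cartesian precisely when its underlying square is cartesian. The assignment $P\mapsto(X,\Alg_P\to U^X)$ extends to a functor $\Theta\colon\Alg(\bH(V))\to\mathcal T$ over $\cS$.
\end{lem}

\begin{proof}
Let $D\in\cA_V$. By (C1) and the Segal condition, each $\bH(D)_n\to\cS^{n+1}$ is a cartesian fibration, and the inert face maps preserve cartesian morphisms. These morphisms remain cartesian for the induced map of unstraightenings over $\Del^{\op}$, because that map preserves cocartesian morphisms.

Consequently, for a generalized non-symmetric $\infty$-operad $\cO$, a map of colors can be lifted componentwise to a cartesian morphism of $\cO$-algebras. Thus $\Alg_{\cO}(\bH(D))\to\Fun(\cO_0,\cS)$ is a cartesian fibration, with cartesian morphisms detected in $\bH(D)_1$. Taking $\cO=\Del^{\op}$ proves the first two assertions.

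Now take $\cO=(\Del_{/[1]})^{\op}$, whose algebras are bimodules. Let $\Mod(D)$ consist of the bimodules whose first space of colors is empty. The projection
\[
q\colon\Mod(D)\to\Alg(\bH(D))
\]
is a map of cartesian fibrations over $\cS$ preserving cartesian morphisms. Since $\bH(D)(\emptyset,\emptyset)\simeq*$, its fiber over $X$ is the projection from right modules in $\Fun(X,D)$ to algebras in $\Coll^{\bH}_X(D)$. By \cite[Corollary 4.2.3.2]{HA}, this is a cartesian fibration whose cartesian morphisms are those inducing equivalences of underlying families. Restriction of colors preserves such morphisms.

By \cite[Propositions 2.4.2.11 and 2.4.2.8]{HTT}, it follows that $q$ is a cartesian fibration. Its cartesian morphisms are those whose images in $\Fam(D)$ are cartesian. In particular, they are preserved under change of $D$. We obtain $\Theta$ by pulling back $q$ and the map $\Mod(D)\to\Fam(D)$ to $\Alg(\bH(V))$, naturally in $D$, and straightening.
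\end{proof}

\begin{lem}\label{lem:ff}
The functor $\Theta$ is fully faithful.
\end{lem}

\begin{proof}
By \eqref{eq:local}, the action gives a monoidal equivalence $\Coll^{\bH}_Y(V)\simeq\Nat(U^Y,U^Y)$, where the target is composed in diagrammatic order. So an operad $Q$ with colors $Y$ is the same as a monad on $U^Y$ in $\cF_V$, and $\Alg_Q$ is its pointwise $\infty$-category of modules.

Forming modules commutes with limits and cotensors. Hence, for $v\colon G\to U^Y$, a lift of $v$ to $\Alg_Q$ is the same as a $Q$-module structure on $v\in\Nat(G,U^Y)$. If $v$ has a left adjoint $\ell$ in $\cF_V$, then $v\ell$ is an endomorphism object of $v$. By \cite[\S4.7.1]{HA}, we obtain an equivalence, natural in $Q$,
\begin{equation}\label{eq:monad}
\Map_{/U^Y}(G,\Alg_Q)\simeq\Map_{\Alg}(Q,v\ell).
\end{equation}

Let $P$ have colors $X$, and let $f\colon Y\to X$. Take $v$ to be the composite
\[
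\Alg_P\to U^X\xrightarrow{f^*}U^Y.
\]
It has the left adjoint $\ell(A)=f_!A\odot P$, which commutes with change of $D$. The left side of \eqref{eq:monad} is then the space of maps $\Theta Q\to\Theta P$ over $f$. The space of maps $Q\to P$ over $f$ is $\Map_{\Alg}(Q,f^*P)$, by Lemma \ref{lem:theta}.

By naturality in $Q$, the comparison between these spaces is composition with a map of monads $f^*P\to v\ell$. Its component at $A$ is the composite
\[
A\odot f^*P\to v\ell(A)\odot f^*P\to v\ell(A)
\]
of the unit and the action. By the unit law for $P$, this is the map $A\odot f^*P\to f^*(f_!A\odot P)$ obtained by horizontally composing $A\to f_!A$ with $f^*P\to P$. It is an equivalence by (C1) and (C4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marked}]
We show that $\Theta$ and the embedding of $\vOp(V)$ have the same essential image. This gives the equivalence together with (1).

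Let $X\to M$ be a marked algebra, with adjunction $F\colon V[X]\rightleftarrows M\colon R$ in $\cK_V$. Then $u=h^F\colon h^M\to U^X$ has the left adjoint $h^R$ in $\cF_V$, and the associated monad is the image of the monad $RF$. Each $u_D$ is conservative, because $X$ generates $M$.

Geometric realizations of lax symmetric monoidal functors $M\to D$ are computed pointwise \cite[Proposition 3.2.3.1]{HA}. The strong, colimit-preserving functors are closed under them. Since $\Del^{\op}$ is weakly contractible, the same description holds under $V$. Thus $h^M(D)$ has geometric realizations and $u_D$ preserves them.

Let $P$ be the operad corresponding to the monad of $u$. By the monadicity theorem \cite[Theorem 4.7.3.5]{HA}, the map $h^M\to\Alg_P$ provided by \eqref{eq:monad} is an equivalence. So every marked algebra lies in the image of $\Theta$.

Conversely, by Proposition \ref{prop:yoneda}, every monad on $U^X$ is the image of a monad on $V[X]$. By (Z1), it arises from a marked algebra as above. Hence the two images agree.

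It remains to prove (2). In either $\infty$-category, let $\mathcal W$ be the class of morphisms that are cartesian over $\cS$ and surjective on $\pi_0$ of colors. The equivalence preserves $\mathcal W$. We show that completeness and univalence both mean $\mathcal W$-locality.

By the completion theorem of \cite[\S3]{CH20}, the complete operads form a reflective subcategory, and the reflection inverts exactly the fully faithful and essentially surjective maps. The fully faithful maps are the cartesian ones, by Lemma \ref{lem:theta}. So complete operads are $\mathcal W$-local. An essentially surjective map into a complete operad is surjective on $\pi_0$ of colors, so each completion map $P\to\widehat P$ lies in $\mathcal W$. If $P$ is $\mathcal W$-local, it is therefore a retract of $\widehat P$, and hence complete.

Next, let $X\to M$ be a marked algebra, and let $Y\to X$ be surjective on $\pi_0$. By (Z2), $Y\to M$ is a marked algebra. The map $(Y\to M)\to(X\to M)$ is cartesian, being the identity on $M$. Thus the maps in $\mathcal W$ are exactly those of this form, up to equivalence.

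Maps of spaces that are surjective on $\pi_0$ are left orthogonal to monomorphisms. So univalent marked algebras are $\mathcal W$-local. Conversely, let $\overline X$ be the image of $X\to M^{\simeq}$. By (Z2), $\overline X\to M$ is a univalent marked algebra, and it receives a map in $\mathcal W$ from $X\to M$. If $X\to M$ is $\mathcal W$-local, it is a retract of $\overline X\to M$, and hence univalent.
\end{proof}

\subsection{Arbitrary enrichment}

Let $\cV$ be any $\infty$-operad, possibly large. It could be, for instance, a symmetric monoidal $\infty$-category with no colimits. Let $\widehat{\cV}\in\Pgpd$ be the free completion of its envelope $\Env(\cV)$ under colimits indexed by small $\infty$-groupoids. The natural map $\cV^{\otimes}\to\widehat{\cV}^{\otimes}$ is fully faithful \cite[Remark 2.2.4.10 and Proposition 4.8.1.10]{HA}.

Let $\Coll^{\flat}_X(\cV)\subset\Coll^{\bB}_X(\widehat{\cV})$ be the full non-symmetric suboperad on the endomorphisms whose collections take values in $\cV$. This is functorial in all maps of $\infty$-operads. Zetto \cite{Zet26} suggests such a definition, using all presheaves on the envelope.

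\begin{cor}\label{cor:lax}
For every small space $X$, there is an equivalence
\[
\Alg_{\cO}(\Coll^{\flat}_X(\cV))\simeq\Alg^{\mathrm{opd}}_{\cO,X}(\cV),
\]
natural in the non-symmetric $\infty$-operad $\cO$ and in the $\infty$-operad $\cV$. For $V\in\Pgpd$, there are natural equivalences
\[
\Coll^{\flat}_X(V)\simeq\Coll^{\bH}_X(V)\simeq\Coll^{\bB}_X(V).
\]
In particular, every lax symmetric monoidal functor $V\to W$ functorially induces a lax monoidal functor $\Coll^{\bB}_X(V)\to\Coll^{\bB}_X(W)$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} and (H4) give a natural equivalence
\[
\Alg_{\cO}(\Coll^{\bB}_X(\widehat{\cV}))\simeq\Alg^{\mathrm{opd}}_{\cO,X}(\widehat{\cV})
\]
that respects underlying collections. Consider an object on the right. Its value on a forest is the tuple of its values on the corollas at the vertices, by the condition on inert maps. So it factors through the full subcategory $\cV^{\otimes}$ exactly when all of its collections take values in $\cV$. Restricting to these objects proves the first assertion. The second follows from (H4), the Yoneda lemma and Theorem \ref{thm:main}.
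\end{proof}

\end{document}
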